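# The Wick–Burgers equation: an optimal cure and a rigidity theorem for the curse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Wick–Burgers system in every dimension, on the whole space, the torus and bounded domains, under necessary and sufficient conditions on the data. In one dimension we obtain bounds uniform in time, without smallness assumptions. We also classify the unforced potential solutions that lie in a space $\mathcal S_{-\rho}$ with $\rho<1$. On $\mathbb R^d$ they are exactly the deterministic ones.

## 1. Setting and results

### 1.1 Notation

Let $\xi_k$ be independent standard Gaussians, and let $H_\alpha=\prod_kH_{\alpha_k}(\xi_k)$ be the unnormalized Hermite products. We consider formal series $\Phi=\sum_\alpha\Phi_\alpha H_\alpha$ with coefficients in a real Banach space $Z$. The *mean* of $\Phi$ is $\Phi_0$. The series has *order* at most $N$ if $\Phi_\alpha=0$ for $|\alpha|>N$. The rule $H_\alpha\diamond H_\beta=H_{\alpha+\beta}$ extends every bilinear map to such series.

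Fix $q_k>1$ with $\sum 1/q_k<\infty$. For $0\le\rho\le1$ and a positive sequence $r$, put
$$\|\Phi\|_{\rho,\ell;Z}^2=\sum_\alpha(\alpha!)^{1-\rho}q^{-\ell\alpha}\|\Phi_\alpha\|^2,\qquad |\Phi|_r=\sum_\alpha r^\alpha\|\Phi_\alpha\|.$$
The space $\mathcal S_{-\rho}(Z)$ consists of the series whose first norm is finite for some $\ell$. These are the spaces of the source paper [KL]. Since $\sum_\alpha q^{-\alpha}<\infty$,
$$\|\Phi\|_{1,\ell;Z}\le|\Phi|_{q^{-\ell/2}},\qquad |\Phi|_{q^{-(\ell+1)/2}}\le C\|\Phi\|_{1,\ell;Z}.\tag{1}$$

Call $\Phi$ *entire* if $\sum\Phi_\alpha z^\alpha$ converges absolutely for every finitely supported complex sequence $z$. Every element of $\mathcal S_{-\rho}(Z)$ with $\rho<1$ is entire. So is every $Z$-valued random variable with a finite moment of order greater than one, since its series sums to $\mathbb E[\Phi e^{z\cdot\xi-z\cdot z/2}]$.

Let $G$ be $\mathbb R^d$, the torus $\mathbb T^d$, or a smooth bounded domain with homogeneous Dirichlet or Neumann conditions. The period plays no role, and we take it to be $2\pi$. Fix $p\ge2$ with $d<p<\infty$. Let $D$ be the space of fields in $W^{2,p}(G;\mathbb R^d)$ satisfying the boundary condition, and set
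$$E=L^p(0,T;L^p),\quad X=W^{1,p}(0,T;L^p)\cap L^p(0,T;D),\quad I=(L^p,D)_{1-1/p,p}.$$
For $d=1$ and $p=2$, we have $I=H^1$, or $H^1_0$ in the Dirichlet case.

We study
$$u_t+\sum_{j=1}^d u^j\diamond\partial_ju=\Delta u+\mathcal M\diamond u+f,\qquad u(0)=\varphi,\tag{2}$$
where $\mathcal M$ is a series of operators. A *solution* is a series with coefficients in $X$ that satisfies (2) coefficientwise. Its mean is denoted by $U$.

### 1.2 Previous results

Kaligotla and Lototsky take $d=1$, $p=2$, $G=\mathbb R$ or $\mathbb T$, and
$$\mathcal M=\sum_k(a_k\partial_x^2+b_k\partial_x+c_k)\xi_k,\qquad f=f_0+\sum_kg_k\xi_k,$$
with norms of the coefficients growing at most like a power of $q_k$.

Their main theorem, the "cure" [KL, Theorem 3.3], gives a unique solution in $\mathcal S_{-1}$ for $\varphi\in\mathcal S_{-1}(H^1)$ and $T<\infty$. It assumes in addition that:

- $\varphi_0\in H^2$;
- on the line, $\varphi_0\in L^1$ and $f_0=F_x$, with $F$ and $F_x$ bounded and Hölder continuous;
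- on the circle, $f_0=0$.

They leave open mean forcing on the circle, Dirichlet and Neumann conditions, and higher dimensions.

Their "curse" [KL, Theorem 3.2] concerns one family of examples. For $\mathcal M=f=0$ and $\varphi=\xi_1\phi$ with $0\ne\phi\in C_c^\infty(\mathbb R)$, the solution lies in no $\mathcal S_{-\rho}(L^2(0,T;H^2))$ with $\rho<1$.

The closest other results I know are these.

- Holden et al. treat gradient forcing by a Wick version of the Hopf–Cole transformation (see [HØUZ]).
- Mikulevicius and Rozovskii [MR] solve Wick–Navier–Stokes equations on the existence interval of the mean flow, using $L^p$ theory with $p>d$.
- Lee and Rozovskii [LR] prove convergence to a steady state for such equations under a large-viscosity condition.
- Levajković, Pilipović, Seleši and Žigić [LPSŽ] treat Wick-polynomial nonlinearities without derivatives, and later Wick-analytic ones.

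I know of no earlier classification of the solutions that escape the curse. This account is from memory, as I could not search the literature.

### 1.3 New results

**Theorem 1 (optimal cure).** Let $\mathcal M\in\mathcal S_{-1}(\mathcal L(X,E))$ with $\mathcal M_0=0$.

(a) For all $(f,\varphi)\in\mathcal S_{-1}(E\times I)$, equation (2) has exactly one solution. The solution map is a bijection from $\mathcal S_{-1}(E\times I)$ onto $\mathcal S_{-1}(X)$.

(b) If $|\mathcal M|_r+|f|_r+|\varphi|_r<\infty$, then $|u|_{r'}<\infty$ for a positive sequence $r'$ that differs from $r$ in only finitely many places.

This removes all three additional hypotheses of [KL] and settles the cases left open there. The noise need not be Gaussian, and the flow need not be potential. By bijectivity, the conditions on the data are necessary for a solution in $\mathcal S_{-1}(X)$.

The conclusions of [KL] are included. Their estimate follows from $X\subset C([0,T];H^1)$. A solution in their sense has coefficients in $L^2H^2$, hence in $C([0,T];L^2)$ by the equation. The products $u_\beta\partial_xu_\gamma$ then lie in $L^2L^2$, so the coefficients lie in $X$ and our uniqueness statement applies.

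For the next theorem let $d=1$ and $p=2$. Let $G=(0,\pi)$ with Dirichlet conditions, or $G=\mathbb T$ with all function spaces restricted to zero spatial average. Define spaces on $0\le t<\infty$ by
$$\|v\|_{X^\gamma}=\sup_{j\ge0}e^{\gamma j}\|v\|_{X(j,j+1)},\qquad \|g\|_{E^\gamma}=\sup_{j\ge0}e^{\gamma j}\|g\|_{E(j,j+1)}.$$

**Theorem 2 (infinite horizon).** Let $\mathcal M=a\partial_x^2+b\partial_x+c$, where $a,b,c\in\mathcal S_{-1}(L^\infty((0,\infty)\times G))$ and $a_0=b_0=c_0=0$. On $\mathbb T$, assume that each $\mathcal M_\alpha$ preserves zero spatial average, as a random viscosity term $\partial_x(a\partial_x)$ does. Let $f\in\mathcal S_{-1}(E^0)$, and let $u,u'$ be the solutions with initial values $\varphi,\varphi'\in\mathcal S_{-1}(I)$.

Then $u\in\mathcal S_{-1}(X^0)$, and $u-u'\in\mathcal S_{-1}(X^\gamma)$ for some $\gamma>0$. In particular, for a single index $\ell$ and all $t\ge0$,
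$$\|u(t)\|_{1,\ell;H^1}\le C,\qquad\|u(t)-u'(t)\|_{1,\ell;H^1}\le Ce^{-\gamma t}.$$

Call a time $t\in(0,T]$ *tame* if $u(t)$ is entire in $L^1(\mathcal O)$ for some ball $\mathcal O$. Call $\varphi$ *trivial* if every $\varphi_\alpha$ with $\alpha\ne0$ is a constant vector satisfying $\varphi_\alpha\cdot\nabla\varphi_0=0$. On $\mathbb R^d$, trivial means deterministic. On the circle, it means deterministic or constant in $x$.

**Theorem 3 (rigidity).** Let $G=\mathbb R^d$ or $\mathbb T^d$, and let $\mathcal M=f=0$. Let $\varphi\in\mathcal S_{-1}(I)$ be curl-free, which is automatic when $d=1$.

(a) If $\varphi$ is trivial, then $u=U+\varphi-\varphi_0$.

(b) If $\varphi$ is nontrivial and entire in $L^p$, then there is no tame time on $\mathbb R^d$, and at most one on $\mathbb T^d$.

(c) If $\varphi$ is nontrivial, then $u\notin\mathcal S_{-\rho}(E)$ for every $\rho<1$.

Thus on the line, *every* non-deterministic $\varphi\in L^2(\Omega;H^1)$ produces a solution that leaves all the spaces $\mathcal S_{-\rho}$, $\rho<1$, at *every* positive time and on *every* interval.

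**Theorem 4 (rigidity with forcing).** Let $G=\mathbb R$ or $\mathbb T$, let $\mathcal M=0$, and let $(f,\varphi)\in\mathcal S_{-1}(E\times I)$. Suppose that $\varphi$ has finite order and $f$ has order at most $N$. If $u$ is entire in $L^1(Q)$ for a bounded open space-time rectangle $Q$, then on $Q$ the series $u$ has finite order and $u_x$ has order at most $N/2$.

In particular, on the line with Gaussian forcing ($N=1$), $u$ lies in $\mathcal S_{-\rho}(E)$ for some $\rho<1$ if and only if both $f$ and $\varphi$ are deterministic.

Section 7 shows that these statements are sharp. Theorems 3 and 4 make no claim about multiplicative noise.

## 2. An algebraic lemma

The following is Cauchy's majorant method. It replaces the Catalan number estimates of [KL] and [MR].

**Lemma 5.** Let $X,Y$ be Banach spaces, $L:X\to Y$ bounded linear, and $B:X\times X\to Y$ bounded bilinear. Let $y$ and $\mathcal M$ be series in $Y$ and $\mathcal L(X,Y)$, with $\mathcal M_0=0$. Suppose that $LU+B(U,U)=y_0$ and that $\Lambda=L+B(U,\cdot)+B(\cdot,U)$ is invertible. Then
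$$Lu+B^\diamond(u,u)=\mathcal M\diamond u+y$$
has exactly one formal solution with mean $U$.

If $|y|_r+|\mathcal M|_r<\infty$, then $|u|_{r'}<\infty$ for some $r'$ differing from $r$ in finitely many places. In particular, $y,\mathcal M\in\mathcal S_{-1}$ implies $u\in\mathcal S_{-1}(X)$.

*Proof.* For $\alpha\ne0$ the equation reads
$$\Lambda u_\alpha=y_\alpha+\mathcal M_\alpha U+\sum_{0<\beta<\alpha}\big(\mathcal M_\beta u_{\alpha-\beta}-B(u_\beta,u_{\alpha-\beta})\big).$$
This determines $u_\alpha$ by induction on $|\alpha|$.

Let $\kappa=\|\Lambda^{-1}\|$. Put $r'_k=r_k/m$ for $k\le m$ and $r'_k=r_k$ for $k>m$. By dominated convergence, both
$$\mu=|\mathcal M|_{r'}\quad\text{and}\quad\delta=|y-y_0|_{r'}+\mu\|U\|$$
tend to zero as $m\to\infty$. Fix $m$ so that $4\kappa\mu\le1$ and $8\kappa^2\|B\|\delta\le1$.

The sums $s_n=\sum_{1\le|\alpha|\le n}(r')^\alpha\|u_\alpha\|$ satisfy $s_0=0$ and
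$$s_{n+1}\le\kappa\big(\delta+\mu s_n+\|B\|s_n^2\big).$$
By induction, $s_n\le2\kappa\delta$ for all $n$.

The last assertion follows from (1). Indeed, if $r$ is a negative power of $q$, then $q^{-\ell/2}\le r'$ for large $\ell$. ∎

## 3. Proof of Theorem 1

We use maximal $L^p$ regularity of the Laplacian (see [PS]). It states that $X\hookrightarrow C([0,T];I)$ and that $v\mapsto(v_t-\Delta v,v(0))$ is an isomorphism from $X$ onto $E\times I$.

Include $\sup_t\|v(t)\|_I$ in the norm of $X$. Then one constant $K$ bounds the inverse on all intervals $J$ of length at most $T$, as one sees by extending the right-hand side by zero.

Since $p\ge2$ and $p>d$, we have $I\hookrightarrow W^{1,p}\hookrightarrow L^\infty$ and $D\hookrightarrow W^{1,\infty}$. Therefore
$$\|v\cdot\nabla w\|_p\le C\|v\|_\infty\|w\|_I,\qquad \|v\cdot\nabla w\|_{E(J)}\le C|J|^{1/p}\|v\|_{X(J)}\|w\|_{X(J)}.\tag{3}$$

We shall use the following linear fact.

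**(L)** If $R\in C(J;\mathcal L(I,L^p))$ and $\sup\|R\|\le N$, then $v_t-\Delta v+Rv=g$ is uniquely solvable in $X(J)$ for every $g\in E(J)$ and every initial value in $I$. The solution operator has norm at most $C(N,T)$.

To prove (L), apply a Neumann series on successive subintervals of length $\tau$, where $KN\tau^{1/p}\le1/2$.

**Proposition 6.** For $(f_0,\varphi_0)\in E\times I$, the problem
$$U_t+U\cdot\nabla U=\Delta U+f_0,\qquad U(0)=\varphi_0$$
has a unique solution in $X$. Its norm is bounded in terms of $T$ and the norm of the data.

*Proof.* The difference of two solutions $U,U'$ solves the homogeneous problem (L) with $Rv=U\cdot\nabla v+v\cdot\nabla U'$. This gives uniqueness.

By (3) and the contraction principle, a solution exists for a time depending only on a bound for the data. It therefore suffices to bound $\|U\|_{X(0,\tau)}$ independently of $\tau\le T$. By (L) with $Rv=U\cdot\nabla v$, it suffices to bound $\sup|U|$.

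We use the classical maximum principle for the Burgers system, after subtracting the linear solution. Let $w\in X$ solve the heat equation with data $(f_0,\varphi_0)$. Then $v=U-w$ satisfies
$$v_t-\Delta v+U\cdot\nabla v=-U\cdot\nabla w,\qquad v(0)=0.$$
Put $\mu(t)=1+\int_0^t\|U\cdot\nabla w\|_\infty\,ds$ and $y=(\pm v^i-\mu)_+$. The function $y$ has bounded support, and it vanishes on the boundary in the Dirichlet case. Testing with $y$ gives
$$\tfrac12\tfrac d{dt}\|y\|_2^2+\|\nabla y\|_2^2\le\|U\|_\infty\|\nabla y\|_2\|y\|_2.$$
Since $y(0)=0$, Gronwall's inequality gives $y=0$. Hence
$$\|U(t)\|_\infty\le\|w(t)\|_\infty+C+C\int_0^t\|\nabla w\|_\infty\|U\|_\infty\,ds.$$
Both $\sup|w|$ and $\int_0^T\|\nabla w\|_\infty\,ds$ are at most $C\|w\|_X$. A second use of Gronwall's inequality gives the required bound. ∎

Now apply Lemma 5 with $Y=E\times I$, $y=(f,\varphi)$, and
$$Lv=(v_t-\Delta v,\,v(0)),\qquad B(v,w)=(v\cdot\nabla w,\,0).$$
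Proposition 6 supplies the unique possible mean, and $\Lambda$ is invertible by (L). This proves existence, uniqueness and part (b).

Conversely, every bounded bilinear map $B$ satisfies $|B^\diamond(v,w)|_r\le\|B\||v|_r|w|_r$. So for any $u\in\mathcal S_{-1}(X)$, equation (2) defines data in $\mathcal S_{-1}(E\times I)$. This proves bijectivity. ∎

## 4. Proof of Theorem 2

**Step 1: the mean lies in $X^0$.** The energy identity and Poincaré's inequality give
$$\tfrac d{dt}\|U\|_2^2+\|U_x\|_2^2\le C\|f_0\|_2^2.$$
Hence $\|U(t)\|_2$ and $\int_j^{j+1}\|U_x\|_2^2\,dt$ are uniformly bounded. Choose $t_j\in[j-1,j]$ with $\|U(t_j)\|_{H^1}\le C$, and apply Proposition 6 on $[t_j,t_j+2]$.

**Step 2: linear stability.** We claim that for every $W\in X^0$ there is $\gamma_0>0$ such that
$$\Lambda_Wv=\big(v_t-v_{xx}+(Wv)_x,\ v(0)\big)$$
is an isomorphism from $X^\gamma$ onto $E^\gamma\times I$ for $0\le\gamma<\gamma_0$. Odd reflection reduces the Dirichlet case to the circle.

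Let $v$ solve the homogeneous equation for $t\ge s$. Following Kruzhkov's idea of doubling the space variable, put $\Gamma(t,x,y)=\int_x^yv(t,\sigma)\,d\sigma$ on the periodic strip $0\le y-x\le2\pi$. This function vanishes on the boundary of the strip and solves
$$\Gamma_t=\Gamma_{xx}+\Gamma_{yy}-W(t,x)\Gamma_x-W(t,y)\Gamma_y.$$
Set
$$N=\sup|W|,\qquad\psi(\sigma)=2-e^{(N+1)(\sigma-2\pi)},\qquad\gamma_0=e^{-2\pi(N+1)}.$$
On $[0,2\pi]$ we have $1\le\psi\le2$ and $2\psi''+2N|\psi'|\le-\gamma_0\psi$. Thus $e^{-\gamma_0t}\psi(y-x)$ is a supersolution. The weak maximum principle yields
$$\|v(t)\|_{H^{-1}}\le C\sup|\Gamma(t)|\le Ce^{-\gamma_0(t-s)}\|v(s)\|_{H^1}.$$

Since $W$ is bounded in $H^1$, testing with $-v_{xx}$ and interpolating gives
$$\tfrac d{dt}\|v_x\|_2^2\le-\|v_{xx}\|_2^2+C\|v_x\|_2^2\le-\|v_x\|_2^2+C'\|v\|_{H^{-1}}^2.$$
As $2\gamma_0<1$, it follows that $\|v(t)\|_{H^1}\le Ce^{-\gamma_0(t-s)}\|v(s)\|_{H^1}$.

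For data $(g,v_0)$, split $g$ into its restrictions to unit time intervals. The decay estimate and (L) give
$$\|v\|_{X(i,i+1)}\le Ce^{-\gamma_0i}\|v_0\|_I+C\sum_{j\le i}e^{-\gamma_0(i-j)}\|g\|_{E(j,j+1)}.$$
This proves the claim.

**Step 3: conclusion.** Apply Lemma 5 in $X^0$ and $E^0\times I$, with $B(v,w)=(\frac12(vw)_x,0)$. Here $\Lambda=\Lambda_U$, so $u\in\mathcal S_{-1}(X^0)$. The same holds for $u'$.

Put $\bar u=(u+u')/2$ and $w=u-u'$. Then
$$\Lambda_{\bar u_0}w=(\mathcal N\diamond w,\ \varphi-\varphi'),$$
where $\mathcal N_0=0$ and $\mathcal N_\alpha v=\mathcal M_\alpha v-(\bar u_\alpha v)_x$ for $\alpha\ne0$. We have $\mathcal N\in\mathcal S_{-1}(\mathcal L(X^\gamma,E^\gamma))$. For small $\gamma>0$, Lemma 5 with $B=0$ gives a solution of this linear equation in $\mathcal S_{-1}(X^\gamma)$. It equals $w$ by uniqueness in $X^0$. ∎

## 5. Two tools for rigidity

In Sections 5 and 6, $\mathcal M=0$ and $G=\mathbb R^d$ or $\mathbb T^d$. Periodic fields are regarded as fields on $\mathbb R^d$, and dot products are complex bilinear.

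For a finitely supported real sequence $\theta$ and $z\in\mathbb C$, write
$$\Phi^\theta(z)=\sum_\alpha\Phi_\alpha\theta^\alpha z^{|\alpha|}.$$
By Theorem 1, $u^\theta(z)$ converges in the complexification of $X$ on a disc $|z|<\varepsilon$. There it solves the ordinary Burgers system with data $f^\theta(z),\varphi^\theta(z)$.

If a linear condition holds for the coefficient of $z^n$ in $\Phi^\theta$ for every $\theta$, then it holds for every $\Phi_\alpha$ with $|\alpha|=n$. We may therefore work with one $\theta$ at a time.

For a curl-free $g\in L^p(G)$, let $Pg$ be its potential on $\mathbb R^d$ with $Pg(0)=0$. Morrey's inequality gives
$$|Pg(x)|\le C\|g\|_p(1+|x|).\tag{4}$$

**Lemma 7 (complex Hopf–Cole formula).** Let $v$ be a complex solution in $X$ of the Burgers system, with curl-free data $(g,v_0)$. Then $v=\nabla h$ for a continuous function $h$, and $V=e^{-h/2}$ is given by
$$V(t,x)=\mathbb E\exp\Big(-\tfrac12Pv_0(x+\beta_t)-\tfrac12\int_0^tPg(s,x+\beta_{t-s})\,ds\Big).\tag{5}$$
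Here $\beta$ is an auxiliary Brownian motion with generator $\Delta$.

*Proof.* The functions $\omega_{ij}=\partial_iv^j-\partial_jv^i$ vanish at $t=0$ and satisfy
$$(\partial_t-\Delta)\omega_{ij}=\sum_k\big(\partial_j(v^k\omega_{ki})-\partial_i(v^k\omega_{kj})\big).$$
Since $v$ is bounded, $\|\omega(t)\|_p\le C\int_0^t(t-s)^{-1/2}\|\omega(s)\|_p\,ds$. Hence $\omega=0$.

Put $h=Pv+\int_0^t(\operatorname{div}v-\frac12v\cdot v)(s,0)\,ds$. Applying $P$ to the equation gives $h_t=\Delta h-\frac12\nabla h\cdot\nabla h+Pg$. Consequently
$$V_t=\Delta V-\tfrac12(Pg)V,\qquad|V|\le Ce^{C|x|}.$$
By uniqueness for the heat equation in this growth class, $V$ satisfies Duhamel's formula.

Iterating that formula produces the expansion of (5) in powers of the time integral. Let $S=1+|x|+\sup_{s\le T}|\beta_s|$. By (4), the $n$th remainder is at most $C\,\mathbb E[e^{CS}(CS)^n/n!]$. This tends to zero because $S$ has Gaussian tails. ∎

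The role of the zeros of $V$ appears in [KL] and [PŠ]. Our new step is to complexify the space variable as well, and to show that at a tame time the complex zeros cannot move with $z$. The first half of the next proof is a classical argument of Hartogs, also familiar from Lelong's work on exceptional values.

**Lemma 8 (the zeros do not move).** Let $F(\zeta,z)$ be entire on $\mathbb C^2$, with growth order at most $2$ in $\zeta$ for each $z$. Assume that:

1. $F(\zeta,0)\ne0$ for real $\zeta$, and $F(0,z)\ne0$ for $|z|<\varepsilon$;
2. on a real segment $J=[0,\delta]$ with $\delta>0$, we have $F(0,z)=g(\zeta,z)F(\zeta,z)$ for small $z$, where $z\mapsto g(\cdot,z)$ is an entire $C(J)$-valued function.

Then for each $|z|<\varepsilon$ there is a polynomial $Q_z$ of degree at most $2$ with $F(\zeta,z)=e^{Q_z(\zeta)}F(\zeta,0)$.

*Proof.* The set $\mathcal D=\{\zeta:F(\zeta,0)\ne0\}$ has discrete complement, so it is connected. Near $z=0$, expand
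$$\frac{F(0,z)}{F(\zeta,z)}=\sum_nc_n(\zeta)z^n.$$
The $c_n$ are holomorphic on $\mathcal D$. On each compact $K\subset\mathcal D$, Cauchy's estimates give $\sup_K|c_n|\le C_K^{n+1}$. By assumption 2, $(\sup_J|c_n|)^{1/n}\to0$.

Fix $\zeta\in\mathcal D$. A segment has positive harmonic measure. The two-constants theorem therefore gives a compact $K\subset\mathcal D$ and $\vartheta\in(0,1]$, independent of $n$, such that
$$|c_n(\zeta)|\le(\sup\nolimits_J|c_n|)^\vartheta(\sup\nolimits_K|c_n|)^{1-\vartheta}.$$
Hence $|c_n(\zeta)|^{1/n}\to0$, and the identity $F(0,z)=F(\zeta,z)\sum c_n(\zeta)z^n$ holds for all $z$. It follows that $F$ has no zeros on $\mathcal D\times\{|z|<\varepsilon\}$.

Apply the argument principle on a small circle around any point of $\mathbb C\setminus\mathcal D$. The multiplicity of that point as a zero of $F(\cdot,z)$ is continuous in $z$, hence constant on $|z|<\varepsilon$. Thus $F(\cdot,z)$ and $F(\cdot,0)$ have the same zeros with the same multiplicities. Hadamard's factorization theorem completes the proof. ∎

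## 6. Proofs of Theorems 3 and 4

### Proof of Theorem 3

**(a)** By uniqueness, $U$ inherits the translation invariance of $\varphi_0$ in each direction $\varphi_\alpha$, $\alpha\ne0$. Hence $U+\varphi-\varphi_0$ solves (2).

**(b)** Fix $\theta$. For $t>0$, formula (5) reads
$$V(t,x;z)=(4\pi t)^{-d/2}\int_{\mathbb R^d}\exp\Big(-\frac{(x-y)\cdot(x-y)}{4t}-\frac12P\varphi^\theta(y;z)\Big)\,dy.$$
Since $\varphi$ is entire, (4) shows that this defines an entire function of $(x,z)\in\mathbb C^d\times\mathbb C$. It is bounded by $Ce^{C|x|^2}$, locally uniformly in $z$. For real $x$ and $|z|<\varepsilon$, Lemma 7 gives $V=e^{-h/2}\ne0$ with $\nabla h=u^\theta$.

Let $t$ be tame, with ball $\mathcal O$ centred at $x_0$. The Taylor coefficients of $u^\theta(t;z)$ decay faster than any exponential in $L^1(\mathcal O)$, and grow at most exponentially in $W^{1,p}(\mathcal O)$. By the Gagliardo–Nirenberg inequality, $u^\theta(t;\cdot)$ is entire with values in $C(\overline{\mathcal O})$.

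For a real unit vector $e$, apply Lemma 8 with
$$F(\zeta,z)=V(t,x_0+\zeta e;z),\qquad g(\zeta,z)=\exp\Big(\tfrac12\int_0^\zeta e\cdot u^\theta(t,x_0+se;z)\,ds\Big).$$
We find that, for $|z|<\varepsilon$, the smooth function $h(t,\cdot;z)-h(t,\cdot;0)$ is a polynomial of degree at most $2$ along every line through $x_0$. It therefore equals its second-order Taylor polynomial at $x_0$. Its gradient is affine and bounded, so
$$u^\theta(t,x;z)-U(t,x)\quad\text{is constant in }x\in\mathbb R^d.\tag{6}$$

*The case $G=\mathbb R^d$.* The constant in (6) lies in $L^p$, so it is zero. Thus $V(t,\cdot;z)$ is a constant multiple of $V(t,\cdot;0)$.

The operator $e^{t\Delta}$ is injective on functions of exponential growth. Indeed, if $e^{t\Delta}w=0$, continuation to imaginary $x$ shows that $w(y)e^{-|y|^2/4t}$ has zero Fourier transform. So $V(0,\cdot;z)$ is a multiple of $V(0,\cdot;0)$, which means $\varphi^\theta(z)=\varphi_0$. Since $\theta$ was arbitrary, $\varphi$ is deterministic, a contradiction.

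*The case $G=\mathbb T^d$.* The spatial average $m(z)$ of $u^\theta$ is conserved, because the nonlinearity is the gradient of a periodic function. So the constant in (6) is $c(z)=m(z)-m(0)$.

Let $A_k(z)$ be the Fourier coefficients of the periodic function $\Pi(x;z)=e^{m(z)\cdot x/2}V(0,x;z)$. The Fourier coefficients of $e^{m(z)\cdot x/2}V(t,x;z)$ are then
$$A_k(z)\exp\Big(t\big(\tfrac14m(z)\cdot m(z)-ik\cdot m(z)-|k|^2\big)\Big).$$
By (6), this last function is a nonzero constant multiple of its value at $z=0$. Therefore
$$A_k(z)=K(z)A_k(0)e^{itk\cdot c(z)}\quad(k\in\mathbb Z^d),\qquad K(z)\ne0.$$
Since $A_0(0)>0$, taking $k=0$ shows that $K(z)$ does not depend on the tame time $t$.

Suppose that $t_1\ne t_2$ are both tame. Whenever $A_k(0)\ne0$, we get $e^{i(t_1-t_2)k\cdot c(z)}=1$. By continuity and $c(0)=0$, this forces $k\cdot c(z)=0$. Consequently
$$\Pi(\cdot;z)=K(z)\Pi(\cdot;0),\qquad c(z)\cdot\nabla\Pi(\cdot;0)=0.$$
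Since $\varphi^\theta=m-2\nabla\Pi/\Pi$, we obtain $\varphi^\theta(z)=\varphi_0+c(z)$ and $c(z)\cdot\nabla\varphi_0=0$. Thus $\varphi$ is trivial, a contradiction.

**(c)** Suppose that $u\in\mathcal S_{-\rho}(E)$ with $\rho<1$. By Tonelli's theorem, $u(s)$ is entire in $L^p$ for almost every $s$. It is curl-free by Lemma 7. Restart the equation at such a time $s<T$. Almost every later time is tame, so $u(s)$ is trivial by (b). Letting $s\downarrow0$ and using $u_\alpha\in C([0,T];I)$, we conclude that $\varphi$ is trivial. ∎

### Proof of Theorem 4

Let $n\ge1$ bound the orders of $\varphi$ and $f$, and fix $\theta$. Formula (5) defines an entire function $z\mapsto V(t,x;z)$, which is positive at $z=0$. By (4),
$$|V(t,x;z)|\le\mathbb Ee^{C(1+|z|)^nS}\le C_xe^{C_x(1+|z|)^{2n}}.$$

Write $Q=J_1\times J_2$. For almost every $t\in J_1$, the series $u(t)$ is entire in $L^1(J_2)$. For such $t$ and for $x,x_0\in J_2$, Lemma 7 and analytic continuation give
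$$V(t,x;z)=V(t,x_0;z)\exp\Big(-\tfrac12\int_{x_0}^xu^\theta(t,y;z)\,dy\Big)\qquad(z\in\mathbb C).$$
By Hadamard's theorem, the exponent is a polynomial in $z$ of degree at most $2n$. Hence $u^\theta=\sum_{j\le2n}v_jz^j$ on $Q$, with $v_j\in X$. This proves that $u$ has finite order on $Q$.

At almost every point of $Q$ we have the polynomial identity
$$u^\theta u_x^\theta=u^\theta_{xx}-u^\theta_t+f^\theta.$$
The derivatives $\partial_tv_j$, $\partial_xv_j$ and $\partial_x^2v_j$ vanish almost everywhere on $\{v_j=0\}$. So at almost every point, the degrees in $z$ of $u_t^\theta$, $u_x^\theta$ and $u_{xx}^\theta$ are at most the degree $m$ of $u^\theta$ at that point.

If $u_x^\theta$ has degree $k\ge1$ there, the left side has degree $m+k>m$. Only $f^\theta$ can match this, so $2k\le m+k\le N$. Thus $u_x$ has order at most $N/2$ on $Q$.

Finally, let $G=\mathbb R$, $N=1$ and $u\in\mathcal S_{-\rho}(E)$ with $\rho<1$. Applying the above to every $Q$ shows that each $u_\alpha$ with $\alpha\ne0$ is constant in $x$, hence zero. So the data are deterministic. The converse is immediate. ∎

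## 7. Sharpness

**The weights in Theorem 1(b).** Take $G=\mathbb R$, $p=2$, $\mathcal M=f=0$ and $0\ne\phi\in H^1$. Let $\sum v_nH_n(\xi_1)$ be the solution with initial value $\phi\xi_1$. The radius of convergence $R$ of $\sum\|v_n\|_Xz^n$ is positive by Theorem 1 and finite by Theorem 3.

Now take $\varphi=\phi\sum\sigma_k\xi_k$ with $\sigma\in\ell^2$. The substitution $z\mapsto\sum\sigma_kz_k$ gives
$$u_\alpha=\frac{|\alpha|!}{\alpha!}\sigma^\alpha v_{|\alpha|},\qquad|u|_r=\sum_n\|v_n\|_X\Big(\sum_k|\sigma_k|r_k\Big)^n.$$
So $|u|_r<\infty$ when $\sum|\sigma_k|r_k<R$.

When $\sum|\sigma_k|r_k>R$, the numbers $r^\alpha\|u_\alpha\|_X$ are not even bounded. To see this, choose $m$ and $\lambda<1$ with $\lambda\sum_{k\le m}|\sigma_k|r_k>R$. Over multi-indices supported in $\{1,\dots,m\}$, the sum of $\lambda^{|\alpha|}$ converges, while the sum of $\lambda^{|\alpha|}r^\alpha\|u_\alpha\|_X$ diverges.

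Hence one cannot in general take $r'=r$ in Theorem 1(b). Choosing $(\sigma_kr_k)\in\ell^2\setminus\ell^1$ shows that its analogue for weighted $\ell^2$ norms is false.

**The restriction on the circle in Theorem 2.** It cannot simply be dropped. For $\varphi=1$, $f=0$ and $\mathcal M=\xi_1$, the solution is $\sum t^nH_n(\xi_1)/n!$, which is unbounded in time in every norm considered here.

**One tame time can occur on the circle.** Take $\varphi=\xi_1+e^{t_*^2/2}\sin(x+t_*\xi_1)$, whose power series is $z+\sin(x+t_*z)$. By Galilean invariance and uniqueness, the series of the solution sums to $z+U(t,x+(t_*-t)z)$ for small real $z$. Thus $u(t_*)=\xi_1+U(t_*)$ is Gaussian.

**The curl-free assumption is needed in Theorem 3.** The shear flow $u=\xi_1(e^{-t}\sin x_2,0)$ is a nontrivial Gaussian solution on $\mathbb T^2$.

**The bound $N/2$ in Theorem 4 is attained.** Take $u=H_k(\xi_1)\phi(x)$ with $0\ne\phi\in C_c^\infty(\mathbb R)$, and define $f$ by (2). Then $f$ has order $2k$.
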